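\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[inner=3cm,outer=3cm,top=3.3cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\ID}{ID}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Fm}{\mathcal{F}}

\begin{document}

\title{On singularities of discriminants of smooth point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

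\begin{abstract}
The mixed discriminant of several polynomials with common support $A$ divides an iterated discriminant that goes back to Schl\"afli. The two agree exactly when the singular locus of the $A$-discriminant is small. We determine the codimension of this locus for every non-defective configuration with smooth toric variety: it equals two, apart from two infinite families and the cube. This extends a theorem of Weyman and Zelevinsky from Segre varieties to all toric manifolds, and it proves the conjecture of Dickenstein, Di Rocco and Morrison on iterated discriminants. The main step shows that the absence of cusps forces a Cayley structure on $A$. For arbitrary non-defective configurations we prove that the codimension is at most four.
\end{abstract}

\maketitle

\section{Introduction}

We begin with notation. A \emph{configuration} is a finite set $A\subset\Z^n$ with affine hull $\R^n$. We write $A\cong B$ if an affine automorphism of $\Z^n$ carries $A$ to $B$. With $e_0=0$ and the standard basis $e_1,\dots,e_m$ we put $\Delta_m=\{e_0,\dots,e_m\}$, and $d\Delta_m$ is the set of all lattice points of $d\conv(\Delta_m)$.

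A lattice polytope is \emph{smooth} if the primitive edge vectors at each vertex form a lattice basis. Adding these vectors to the vertex gives its \emph{neighbours}. A configuration $A$ is \emph{smooth} if $P=\conv(A)$ is smooth and $A$ contains the neighbours of every vertex. It is \emph{complete} if $A=P\cap\Z^n$. The \emph{Cayley sum} of $A_0,\dots,A_r\subset\Z^b$ is
\[
A_0*\dots*A_r=(A_0\times\{e_0\})\cup\dots\cup(A_r\times\{e_r\})\subset\Z^{b+r}.
\]
It is \emph{strict} if $r\geq1$, the $A_i$ are complete and smooth, and their convex hulls have the same normal fan. One family will play a special role:
\[
Q_{m,q}=2\Delta_m*\underbrace{\Delta_m*\dots*\Delta_m}_{q},\qquad m\geq1,\quad q\geq0.
\]

Next we recall the discriminants in question (see \cite{GKZ,DDM}). Let $n\geq1$, and let $\C^A$ be the space of Laurent polynomials $f=\sum_{a\in A}c_ax^a$. The closure of the set of those $f$ that have a singular zero in $T=(\C^*)^n$ is an irreducible cone $\Sigma_A\subset\C^A$. It is the cone over the projective dual of the toric variety $X_A\subset\Pro^{|A|-1}$. If $\Sigma_A$ is a hypersurface, its equation is the \emph{discriminant} $\Disc_A$, of some degree $\delta\geq2$. Otherwise $A$ is \emph{defective} and $\Disc_A=1$. For non-defective $A$ we study
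\[
c(A)=\text{the codimension of $\Sing\Sigma_A$ in $\C^A$}.
\]
We have $c(A)\geq2$, and by Serre's criterion $\Sigma_A$ is normal if and only if $c(A)\geq3$.

Let $A$ be non-defective and $1\leq k\leq n$. The \emph{mixed discriminant} $\MD_{k,A}$ detects the tuples $f_0,\dots,f_k\in\C^A$ whose zero sets meet non-transversally. By the Cayley trick it is the discriminant of $A*\dots*A=A\times\Delta_k$, and we take this as the definition. The \emph{iterated discriminant} $\ID_{k,A}(f_0,\dots,f_k)$ is the classical discriminant of the form
\[
\lambda\longmapsto\Disc_A(\lambda_0f_0+\dots+\lambda_kf_k).
\]
It is zero or homogeneous of degree $(k+1)\delta(\delta-1)^k$. Dickenstein, Di Rocco and Morrison \cite{DDM} proved that $\MD_{k,A}$ divides $\ID_{k,A}$, and that they agree up to a non-zero constant if and only if $c(A)\geq k+2$.

For products of simplices this is Schl\"afli's method of computing hyperdeterminants. Gelfand, Kapranov and Zelevinsky conjectured when it succeeds \cite[Chapter~14]{GKZ}. Weyman and Zelevinsky \cite{WZ} confirmed this by showing that $c(A)=2$ for all non-defective products of simplices except $\Delta_m\times\Delta_m$ and the cube $\Delta_1^3$. Holweck \cite{Hol} treated the analogous question for Grassmannians. For other work on singularities of $A$-discriminants see \cite{Est,For,EVY}.

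The authors of \cite{DDM} ask for which $A$ the iterated and the mixed discriminant coincide, and they answer this for $k=1$ and the lattice points of smooth polygons. For the Segre--Veronese configurations $A=d_1\Delta_{m_1}\times\dots\times d_l\Delta_{m_l}$ they conjecture that the two degrees are equal only in the following cases:
\begin{equation}\label{eq:conj}
A\cong\Delta_m\times\Delta_m\text{ and }k\leq2,\qquad
A\cong\Delta_1^3\text{ and }k=1,\qquad
A\cong2\Delta_m\text{ and }k=1.
\end{equation}
They verify this for Veronese varieties and in further special cases. Our main result covers all smooth configurations, in every dimension.

\begin{thm}\label{thm:main}
Let $A$ be a smooth non-defective configuration. Then $c(A)=2$, with exactly the following exceptions:
\begin{enumerate}
\item $A\cong\Delta_m\times\Delta_m$ with $m\geq1$, where $c(A)=4$;
\item $A\cong Q_{m,q}$ with $0\leq q<m$, where $c(A)=3$;
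\item $A\cong\Delta_1^3$, where $c(A)=3$.
\end{enumerate}
\end{thm}

The largest of these values cannot be exceeded even without smoothness.

\begin{prop}\label{prop:four}
For every non-defective configuration $A$, the coordinate ring of $\Sigma_A$ is not factorial, and $c(A)\leq4$.
\end{prop}

Together these results settle the conjecture.

\begin{cor}\label{cor:ddm}
Let $A\subset\Z^n$ be non-defective and $1\leq k\leq n$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\ID_{k,A}$ is a non-zero constant multiple of $\MD_{k,A}$.
\item $\deg\MD_{k,A}=(k+1)\delta(\delta-1)^k$.
\item $c(A)\geq k+2$.
\end{enumerate}
They never hold for $k\geq3$. For smooth $A$ they hold precisely when $k=1$ and $A$ is one of the exceptions in Theorem~\ref{thm:main}, or $k=2$ and $A\cong\Delta_m\times\Delta_m$. For Segre--Veronese configurations these are the cases \eqref{eq:conj}.
\end{cor}

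\begin{proof}
By \cite{DDM}, (c) implies (a), and (a) clearly implies (b). Assume $c(A)\leq k+1$. Let $\mu$ be the degree of $\MD_{k,A}$ in $f_0$, so that its total degree is $(k+1)\mu$. We show $\mu<\delta(\delta-1)^k$, and we may assume $\mu>0$.

Choose general $f_0,f_0',f_1,\dots,f_k\in\C^A$. As $|A|\geq n+2$, they span a projective space $\Lambda$ of dimension $k+1$. For $\mu$ values of $t$, the tuple $(f_0+tf_0',f_1,\dots,f_k)$ is a general point of $\{\MD_{k,A}=0\}$. Its members then have a common zero $x\in T$ at which some combination $g$ of them is singular. Here $g$ is a smooth point of $\Sigma_A$ and involves $f_0+tf_0'$, so different $t$ give different $[g]\in\Lambda$. By biduality, the tangent space of $\Sigma_A$ at $g$ consists of the polynomials vanishing at $x$. Hence $[g]$ solves
\[
\Disc_A=\partial_{f_1}\Disc_A=\dots=\partial_{f_k}\Disc_A=0 .
\]
By Bertini's theorem, the solutions in $\Lambda$ outside $\Pro(\Sing\Sigma_A)$ are isolated. There are further solutions, because $\Lambda$ meets $\Pro(\Sing\Sigma_A)$. So the solution set has more than $\mu$ irreducible components. B\'ezout's inequality \cite[Example~8.4.2]{Ful} gives $\mu<\delta(\delta-1)^k$.

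The remaining claims follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:four}. Note that for $q\geq1$ the variety of $Q_{m,q}$ is the blow-up of $\Pro^{m+q}$ along a linear $\Pro^{q-1}$, which is not a product of projective spaces.
\end{proof}

Our strategy has a parallel in the work of Borger and Nill \cite{BN} on defective families. They use the Cayley trick and a theorem of Furukawa and Ito \cite{FI} to turn a degenerate discriminant into a Cayley decomposition with many summands. Counting dimensions against a second Cayley decomposition then leaves almost no room. We obtain Cayley decompositions one codimension further down. There the theorem of Furukawa and Ito does not apply, since the Hessian does not vanish identically, and we prove a substitute for it.

If $A$ is smooth, then $X_A$ is the toric manifold of $\conv(A)$, and we regard $f\in\C^A$ as a section of its hyperplane bundle. Let $\Sing(f)\subset X_A$ be the set where $f$ vanishes to order at least two. A point of $\Sing(f)$ is a \emph{node} if the Hessian of $f$ is non-degenerate there. For brevity, we call every isolated point of $\Sing(f)$ that is not a node a \emph{cusp}.

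\begin{thm}\label{thm:cusp}
Let $A\subset\Z^n$ be smooth and non-defective. No $f\in\C^A$ has a cusp if and only if $\conv(A)\cap\Z^n$ is isomorphic to one of the following:
\begin{enumerate}
\item a strict Cayley sum of $m+1$ configurations of dimension $m$;
\item $Q_{m,q}$ with $0\leq q<m$;
\item the cube $\Delta_1^3$.
\end{enumerate}
\end{thm}

This also has a consequence in Ehrhart theory. The \emph{codegree} of a lattice polytope $P$ is the least positive integer $j$ such that $jP$ has an interior lattice point. Dickenstein and Nill \cite{DN} classified the smooth polytopes of codegree at least $(n+3)/2$. Araujo and Mons\^ores \cite{AM} reached $(n+1)/2$ under the additional hypothesis of $\mathbb{Q}$-normality. We obtain the value $(n+2)/2$ without it.

\begin{cor}\label{cor:codeg}
A smooth lattice polytope $P$ of even dimension $n\geq2$ has codegree greater than $n/2$ if and only if $P\cap\Z^n$ is isomorphic to a strict Cayley sum of more than $n/2$ configurations or to some $Q_{m,q}$.
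\end{cor}

\begin{proof}
These polytopes project onto $\conv(\Delta_r)$ with $r\geq n/2$ or lie in $\conv(2\Delta_n)$, so their codegree exceeds $n/2$. Conversely, assume that it does, and put $A=P\cap\Z^n$. If $A$ is defective, it is a strict Cayley sum of $r+1$ configurations with $r>n/2$, by Di Rocco \cite{DR}. Otherwise it suffices, by Theorem~\ref{thm:cusp}, to exclude cusps.

Let $Y\subset X_A$ be a smooth hyperplane section. By \cite[Section~10]{BC}, the graded piece $\mathrm{Gr}_F^{n+1-j}H^n(X_A\setminus Y)$ is a quotient of the space spanned by the interior lattice points of $jP$. It therefore vanishes for $j\leq n/2$. Since $H^{n+1}(X_A)=0$, the residue map onto $H^{n-1}(Y)$ is surjective. Hence $h^{p,n-1-p}(Y)=0$ for $p\geq n/2$, and Hodge symmetry gives $H^{n-1}(Y,\C)=0$.

Suppose that $f$ has a cusp. For general $g$ and small $\varepsilon\neq0$, the smooth section $\{f=\varepsilon g\}$ contains the Milnor fibre of an isolated singularity with Milnor number at least two. The Dynkin diagram of such a singularity is connected \cite{AGV}. So this section contains two $(n-1)$-cycles with non-zero intersection number, a contradiction.
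\end{proof}

\begin{rem}
For $n\leq3$, closely related classifications of arbitrary smooth varieties, phrased in terms of vanishing cycles, are due to Zak \cite{Zak} and Lvovski \cite{Lvo}. The configurations $Q_{m,q}$ also occur in the classification of secant defective toric manifolds by Cox and Sidman \cite{CS}.
\end{rem}

\begin{rem}
Smoothness cannot be dropped from Theorem~\ref{thm:main}. For $n\geq2$, the configuration $\{0,e_1,\dots,e_n,-e_1-\dots-e_n\}$ has discriminant $c_0^{n+1}\pm(n+1)^{n+1}c_1\cdots c_{n+1}$, so $c(A)=3$. We do not classify the singular configurations with $c(A)\geq3$.
\end{rem}

\subsection*{Organization of the paper}
Section~2 describes Cayley structures on smooth polytopes in terms of their facets. In Section~3 we prove Theorems~\ref{thm:cusp} and~\ref{thm:main}, followed by Proposition~\ref{prop:four}.

\section{Basics of Cayley Systems}

In this section $P$ is a smooth polytope of dimension $n\geq1$, $A=P\cap\Z^n$ and $X=X_A$. For a facet $F$, let $D_F\subset X$ be its divisor, and let $\ell_F$ be the primitive integral affine function that vanishes on $F$ and is non-negative on $P$. For a vertex $v$, the functions $\ell_F$ with $v\in F$ are lattice coordinates. We write $v_F$ for the neighbour of $v$ at which $\ell_F$ equals $1$ and the other coordinates vanish.

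The section $x^a$ has divisor $\sum_F\ell_F(a)D_F$. So every curve $C\subset X$ satisfies
\begin{equation}\label{eq:rel}
\sum_F(D_F\cdot C)\,\ell_F=\deg C .
\end{equation}

\begin{defn}
A \emph{Cayley system of degree $e$} is a set $\Fm$ of facets of $P$ with $\sum_{F\in\Fm}\ell_F=e$.
\end{defn}

This is a variant of the Cayley structures of higher degree of Ilten and Levinson \cite{IL}. Degree one is well understood (compare \cite{DR,CD}).

\begin{prop}\label{prop:one}
Let $\Fm=\{F_0,\dots,F_r\}$ be a Cayley system of degree one.
\begin{enumerate}[label=(\alph*)]
\item Let $v$ be a vertex on $F_j$. Then $v_{F_j}$ is a vertex, and it lies on the same facets outside $\Fm$ as $v$.
\item $A$ is isomorphic to a strict Cayley sum $A_0*\dots*A_r$. Thus $X$ is a $\Pro^r$-bundle over the common toric manifold $X'$ of the $A_i$.
\item An irreducible curve that meets $T$ and is disjoint from all $D_F$ with $F\notin\Fm$ lies in a fibre of $X\to X'$.
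\end{enumerate}
\end{prop}

\begin{proof}
Every vertex lies on exactly $r$ facets of $\Fm$, and so on $n-r$ other facets. The function $\ell_{F_j}$ increases along the edge from $v$ through $v_{F_j}$, and it attains its maximum $1$ at $v_{F_j}$. So this point is a vertex, and (a) follows.

The functions $\ell_{F_1},\dots,\ell_{F_r}$ are part of a system of lattice coordinates. Hence $A$ is the Cayley sum of the sets of lattice points of the faces $P_i=\{\ell_{F_i}=1\}$, which are smooth of dimension $n-r$. The normal cone of $P_i$ at a vertex is determined by the facets outside $\Fm$ through that vertex. By (a), all $P_i$ have the same normal fan. This proves (b). A curve as in (c) maps into the open torus of $X'$, which is affine, so its image is a point.
\end{proof}

The next statement is the Cayley trick in the form we need. Let $W_1\subset\C^A$ be the space of polynomials that are singular at the identity $1\in T$.

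\begin{prop}\label{prop:trick}
Let $A=A_0*\dots*A_r$ be a strict Cayley sum, and let $b=n-r$ be the dimension of its summands.
\begin{enumerate}[label=(\alph*)]
\item If $b<r$, then $A$ is defective.
\item If $b\geq r$, then the $f\in W_1$ that are singular along a curve in the fibre of $X\to X'$ through $1$ form a set of codimension $b-r+1$ in $W_1$.
\item If $b=r$, then no $f\in\C^A$ has a cusp. Moreover, writing $f=(f_0,\dots,f_r)$ with $f_i\in\C^{A_i}$, the set $\Sing(f)$ maps onto the set of common zeros of the $f_i$ in $X'$.
\end{enumerate}
\end{prop}

\begin{proof}
Locally on $X'$ we have $f=\sum y_if_i(z)$ with $[y]\in\Pro^r$. This is singular at $(z,[y])$ if and only if all $f_i(z)$ vanish and $y$ lies in the kernel of
\[
J\colon\C^{r+1}\to T_z^*X',\qquad y'\mapsto\sum y'_i\,df_i(z).
\]
So over a common zero $z$ the singular locus is the linear space $\Pro(\ker J)$. It is non-empty if $b\leq r$. It has positive dimension if $b<r$, and then $\Sigma_A$ is not a hypersurface.

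At a singular point, $J$ induces a map $\bar J\colon\C^{r+1}/\C y\to T_z^*X'$, and $\Pro(\ker J)$ contains a curve exactly when $\bar J$ is not injective. At the point $1$, the linear map $f\mapsto\bar J$ from $W_1$ to the space of $b\times r$ matrices is surjective, because each $A_i$ embeds $X'$. This gives (b).

Finally, the Hessian has the block form $\left(\begin{smallmatrix}0&\bar J^{\,t}\\ \bar J&*\end{smallmatrix}\right)$. For $b=r$ it is degenerate only if $\bar J$ is not injective, and then the point is not isolated.
\end{proof}

Large systems of degree two are very restricted. The first case of the following proof is close to an argument in \cite{CS}.

\begin{prop}\label{prop:two}
Let $\Fm$ be a Cayley system of degree two with $|\Fm|\geq n+1$. Then $A\cong Q_{m,q}$ for some $m\geq1$ and $q\geq0$, or $\Fm$ is the disjoint union of two Cayley systems of degree one.
\end{prop}

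\begin{proof}
Suppose first that some $\ell_F$ with $F\in\Fm$ takes the value $2$ at a vertex. This vertex lies on all other facets of $\Fm$. Hence $|\Fm|=n+1$, and the functions $\ell_F$ identify $\Z^n$ with the set of points of $\Z^\Fm$ with coordinate sum $2$. Let $u_F$ be the unit vectors of $\Z^\Fm$, and put $I=\{F:2u_F\in A\}$.

For $F\in I$, the neighbours of the vertex $2u_F$ are the points $u_F+u_G$ with $G\neq F$. Conversely, let $u_F+u_G\in A$ with $F\neq G$. The other $n-1$ facets of $\Fm$ then intersect, and since $P$ is simple they intersect in an edge. This edge contains $2u_F$ or $2u_G$. Therefore
\[
A=\{u_F+u_G: F\in I,\ G\in\Fm\}.
\]
We have $|I|\geq2$, since each $\ell_F$ vanishes somewhere on $A$. So $A\cong Q_{m,q}$ with $m=|I|-1$ and $q=n-m$.

Now suppose that $\ell_F\leq1$ on $P$ for all $F\in\Fm$. Then every point of $A$ is missed by exactly two facets of $\Fm$. Let $F',F''$ be those that miss a fixed vertex $v$. If $G\notin\Fm$ is a facet through $v$, then only $F'$ and $F''$ among the facets of $\Fm$ can miss $v_G$, so $\ell_{F'}(v_G)=1$. Hence the set $\mathcal G$ of facets $G\ni v$ with $\ell_{F'}(v_G)=0$ is contained in $\Fm$. In the coordinates at $v$ we have $\ell_{F'}=1-\sum_{G\in\mathcal G}\ell_G$. So $\mathcal G\cup\{F'\}$ and its complement in $\Fm$ are Cayley systems of degree one.
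\end{proof}

\begin{prop}\label{prop:pair}
Let $n=2r+1$, and suppose that $P$ has two disjoint Cayley systems of degree one with $r+1$ facets each. Then $A\cong\Delta_1^3$, or some $f\in\C^A$ has a cusp.
\end{prop}

\begin{proof}
Let the systems be $\{F_0,\dots,F_r\}$ and $\{F'_0,\dots,F'_r\}$, and note that $r\geq1$. Every vertex lies on $n-1$ of these facets and on exactly one further facet. By Proposition~\ref{prop:one}(a), each set $E_{ij}=\{\ell_{F_i}=\ell_{F'_j}=1\}\cap P$ is non-empty, hence an edge, and all these edges join the same two further facets $G$ and $G'$. We can write
\[
\ell_{G'}=\sum_i\alpha_i\ell_{F_i}+\sum_j\beta_j\ell_{F'_j}-\ell_G ,
\]
so $E_{ij}$ has length $d_{ij}=\alpha_i+\beta_j\geq1$.

Consider the affine chart of $X$ at the vertex $E_{r0}\cap G$, with coordinates $y_0,\dots,y_{r-1}$, $z_1,\dots,z_r$, $t$, and put $y_r=z_0=1$. The points of $A$ correspond to the monomials $y_iz_jt^s$ with $0\leq s\leq d_{ij}$. Take
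\[
f=\sum_{i=0}^rt^{d_{ii}}y_iz_i+\sum_{i=0}^{r-1}y_iz_{i+1}.
\]
The equations $\partial f/\partial y_i=0$ give $z_{i+1}=\pm t^{d_{00}+\dots+d_{ii}}$, and then $f=\pm t^{d_{00}+\dots+d_{rr}}$. At a singular point we thus have $t=0$ and $z_1=\dots=z_r=0$. The equations $\partial f/\partial z_j=0$ now give $y_0=\dots=y_{r-1}=0$. So the origin is the only singular point in the chart.

Let $\epsilon_i=1$ if $d_{ii}=1$, and $\epsilon_i=0$ otherwise. The quadratic part of $f$ is
\[
\sum_{i=0}^{r-1}y_iz_{i+1}+\epsilon_0ty_0+\epsilon_rtz_r .
\]
Use $z_1+\epsilon_0t$ and $y_{r-1}+\epsilon_rt$ as new coordinates. For $r\geq2$ the variable $t$ disappears, and for $r=1$ it survives only in the term $-\epsilon_0\epsilon_1t^2$. So the origin is a cusp unless $r=1$ and $d_{00}=d_{11}=1$. In that case $d_{01}+d_{10}=2$, all $d_{ij}$ equal $1$, and $A$ is the cube.
\end{proof}

\section{Proof of Main Theorems}

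Let $A\subset\Z^n$ be smooth, $X=X_A$, and
\[
W=\{(x,f)\in X\times\C^A: x\in\Sing(f)\}.
\]
This is a vector bundle over $X$ with fibre $W_1$ over $1$, and $\dim W=|A|-1$. The projection $\pi\colon W\to\C^A$ is proper with image $\Sigma_A$. The kernel of $d\pi$ at $(x,f)$ is the kernel of the Hessian of $f$ at $x$. So $A$ is non-defective if and only if some $f$ has a node.

In that case $\pi$ is birational onto $\Sigma_A$ by the biduality theorem \cite[Chapter~1]{GKZ}. The pairs that are not nodes then form a divisor $R\subset W$, the zero set of the Hessian determinant. Nodes are isolated, so $R$ contains all non-isolated singular points.

\begin{lem}\label{lem:zmt}
Let $A$ be smooth and non-defective with $c(A)\geq3$. Then for every $f\in\Sigma_A$ the set $\Sing(f)$ is connected, and $f$ has no cusp.
\end{lem}

\begin{proof}
The hypersurface $\Sigma_A$ is normal. By Zariski's main theorem, the fibres of $\pi$ are connected, and $\pi$ is a local isomorphism onto $\Sigma_A$ at each point that is isolated in its fibre. At such a point $d\pi$ is injective, so it is a node.
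\end{proof}

\begin{lem}\label{lem:exc}
The configurations listed in Theorem~\ref{thm:main} are non-defective, and $c(A)$ has the stated value for each of them.
\end{lem}

\begin{proof}
The discriminant of $\Delta_m\times\Delta_m$ is the determinant. It is singular along the matrices of corank at least two, which have codimension four. The discriminant of the cube is Cayley's hyperdeterminant. Its singular locus consists of the $2\times2\times2$ tensors with a flattening of rank at most one, and this set has dimension five \cite[Chapter~14]{GKZ}.

For $A=Q_{m,q}$, the space $\C^A$ consists of the quadratic forms in $y_0,\dots,y_m,w_1,\dots,w_q$ without terms $w_iw_j$. Their matrices are
\[
M=\begin{pmatrix}M_1&M_2\\ M_2^t&0\end{pmatrix},
\]
with $M_2$ of size $(m+1)\times q$. The form $\sum_{i=1}^qy_iw_i+\sum_{i=q+1}^my_i^2$ has a node in the chart $y_0=1$. So $\Sigma_A$ is a hypersurface, and it lies in $\{\det M=0\}$.

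The condition $\operatorname{rank}M_2<q$ has codimension at least $m-q+2\geq3$. Near a point where $M_2$ has rank $q$, the function $\det M$ is a unit times the determinant of the restriction of $M_1$ to $\ker M_2^t$. In a local frame, this restriction defines a submersion to the space of symmetric matrices of size $m+1-q\geq2$. The symmetric determinant is singular in codimension three. Hence so is the scheme $\{\det M=0\}$. Being a cone, it is therefore reduced and irreducible, and it equals $\Sigma_A$.
\end{proof}

The following lemma reduces Theorem~\ref{thm:cusp} to complete configurations.

\begin{lem}\label{lem:complete}
Let $A$ be smooth and non-defective, and put $\bar A=\conv(A)\cap\Z^n$. Then $\bar A$ is non-defective. If some element of $\C^{\bar A}$ has a cusp, then so does some element of $\C^A$.
\end{lem}

\begin{proof}
Both configurations define the same manifold, and $\C^A\subset\C^{\bar A}$. So $\bar A$ admits a node. A cusp lies on a component of the divisor $R$ for $\bar A$ on which $\pi$ is generically finite. The image of this component is a closed cone $\Gamma\subset\C^{\bar A}$ of codimension two. Every element of $\Gamma$ has a singular point that is not a node, and $\Gamma\cap\C^A$ has codimension at most two in $\C^A$.

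On the other hand, the $f\in\C^A$ with a non-isolated singular point lie under positive-dimensional fibres of $\pi$ in the divisor $R$ for $A$. They form a set of dimension at most $|A|-3$. So some element of $\Gamma\cap\C^A$ has only isolated singular points, and one of them is a cusp.
\end{proof}

For defective $A$, a general singular polynomial is singular along a linear space, and this is the source of the Cayley decomposition in \cite{FI}. We run the classical argument for this linearity on the divisor $R$, at the cost of one dimension.

\begin{lem}\label{lem:plane}
Let $A$ be smooth and non-defective, and assume that no $f\in\C^A$ has a cusp. Then there is an irreducible hypersurface $Z_1\subset W_1$ whose general element is singular along an irreducible plane curve through $1$.
\end{lem}

\begin{proof}
The Hessian determinant at $1$ is a homogeneous polynomial of degree $n$ on $W_1$; it is the cuspidal form of \cite{For}. It is non-zero, because nodes are dense in $W$ and $T$ acts on $W$. Let $Z_1$ be an irreducible component of its zero set. The $T$-orbit $Z$ of $\{1\}\times Z_1$ is an irreducible component of $R$ over $T$, of dimension $|A|-2$.

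Take a general $f\in Z_1$. Near $(1,f)$, the variety $Z$ is smooth and coincides with $R$, and $\pi|_Z$ has constant rank, say $|A|-2-s$. Since $1$ is neither a node nor a cusp of $f$, it lies on a curve in $\Sing(f)$. Near $(1,f)$ this curve lies in $R$, hence in $Z$. So $s\geq1$.

Let $S\subset X$ be the closure of the component through $1$ of the fibre of $\pi|_Z$ over $f$. It has dimension $s$. By the constant rank theorem, the image $U\subset\C^A$ of $d(\pi|_Z)$ at $(x,f)$ is the same for all $x\in S$ near $1$. Differentiate the identity $f_t(x_t)=0$ along a path in $Z$ starting at $(x,f)$. As $f$ is singular at $x$, we find that every element of $U$ vanishes at $x$.

So $S$ lies in a projective subspace of dimension $|A|-1-\dim U=s+1$. It is a hypersurface in that subspace. Cutting with a plane through $1$ gives the required curve.
\end{proof}

Our main technical lemma converts plane curves into Cayley systems.

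\begin{lem}\label{lem:curves}
Let $A$ be complete and smooth, and let $C\subset X$ be an irreducible plane curve through $1$. Let $\Fm(C)$ be the set of facets $F$ with $D_F\cdot C>0$. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\Fm(C)$ is a Cayley system of degree one.
\item $C$ is a smooth conic, and $\Fm(C)$ is a Cayley system of degree two with $|\Fm(C)|=-K_X\cdot C$. The $f\in\C^A$ that are singular along $C$ form a subspace of codimension at least $3n+2-|\Fm(C)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $e=\deg C$ and $m_F=D_F\cdot C\geq0$. Each $\ell_F$ takes the value $1$ on $A$, so \eqref{eq:rel} gives $m_F\leq e$. If $e$ divides all $m_F$, then (a) holds. Assume from now on that it does not, so that $e\geq2$.

\emph{Step 1: degenerating $C$.}
Let $\Pi$ be the plane of $C$. Pairs consisting of a plane and a curve of degree $e$ in it form a projective variety. So the closure of the $T$-orbit of $(\Pi,C)$ contains a $T$-fixed pair $(\Pi_0,C_0)$. The scheme $C_0$ lies in $X$ and is numerically equivalent to $C$. The plane $\Pi_0$ is the coordinate plane of three points $a,a',a''\in A$.

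Each component of $C_0$ is the rational normal curve of an edge whose lattice points are among $a,a',a''$. The embedded tangent space of $X$ at the fixed point of a vertex is the coordinate subspace of this vertex and its neighbours. Hence, if $C_0$ is singular at the fixed point of $a$, then $a'$ and $a''$ are neighbours of $a$.

If an edge of length two occurs, it is the only component. It is reduced, because its endpoints are not neighbours of each other.

Otherwise $C_0$ is defined in $\Pi_0$ by a monomial of degree $e$. Suppose it is singular at two coordinate points, say those of $a$ and $a'$. Then $a',a''$ are neighbours of $a$, and $a,a''$ are neighbours of $a'$. The two-dimensional face containing these points is then the triangle $\conv\{a,a',a''\}$. So $\Pi_0\subset X$, and $C_0$ is equivalent to $e$ times a line. This contradicts our assumption on the $m_F$. A monomial curve of degree $e\geq2$ that is singular at no more than one coordinate point is a reduced union of two lines.

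Thus $e=2$. The curve $C_0$ belongs either to one edge of length two, or to two edges of length one with a common vertex.

\emph{Step 2: all $m_F$ are at most one.}
By our assumption, some $m_G$ equals $1$. Suppose that $m_F=2$. By \eqref{eq:rel}, there is a vertex $v$ with $\ell_F(v)=1$, and it lies on all other facets of $\Fm(C)$. Evaluating \eqref{eq:rel} at $v_G$ gives $2\ell_F(v_G)+1=2$, which is impossible. So $\Fm(C)$ is a Cayley system of degree two, and $|\Fm(C)|=\sum_Fm_F=-K_X\cdot C$.

\emph{Step 3: counting conditions.}
Let $E=[0,\lambda e_1]$ be an edge, written in the coordinates at one of its vertices, with curve $C_E$. For $j\geq2$, let $d_j$ be the intersection number of $C_E$ with the divisor of the facet $\{a_j=0\}$. Then $-K_X\cdot C_E=2+\sum_jd_j$. By \eqref{eq:rel}, the remaining facet through $\lambda e_1$ has the function $\lambda-a_1-\sum_jd_ja_j$. So $(\lambda-d_j)e_1+e_j$ is a neighbour of $\lambda e_1$. As $A$ is complete, it contains the set
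\[
A_E=\{pe_1:0\leq p\leq\lambda\}\cup\{pe_1+e_j: j\geq2,\ 0\leq p\leq\lambda-d_j\},
\]
which has $n(\lambda+1)+2+K_X\cdot C_E$ elements. If a polynomial is singular along $C_E$, all its coefficients on $A_E$ vanish.

For one edge of length two, this gives $3n+2+K_X\cdot C$ conditions. For two edges $E=[0,e_1]$ and $E'=[0,e_2]$, we have
\[
A_E\cap A_{E'}\subset\{0,e_1,\dots,e_n,e_1+e_2\}.
\]
Hence $|A_E\cup A_{E'}|\geq4n+4+K_X\cdot C-(n+2)$, which is the same number.

Finally, let $V_C$ be the space of polynomials that are singular along $C$. Choose translates of $C$ that converge to $C_0$. Along a subsequence, the corresponding translates of $V_C$ converge in the Grassmannian. The limit consists of polynomials that are singular along $C_0$, because $W$ is closed. So the bound holds for $V_C$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
There are no cusps in case (1) by Proposition~\ref{prop:trick}(c), and none in cases (2) and (3) by Lemmas~\ref{lem:exc} and~\ref{lem:zmt}.

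Conversely, assume that there are no cusps. By Lemma~\ref{lem:complete} we may assume that $A$ is complete. Let $Z_1$ be the hypersurface of Lemma~\ref{lem:plane}; it has dimension $|A|-n-2$. There are only finitely many sets of facets. So by Lemma~\ref{lem:curves} there is one Cayley system $\Fm$, of degree one or two, with the following property: a dense set of $f\in Z_1$ is singular along an irreducible plane curve $C\ni1$ with $\Fm(C)=\Fm$.

Suppose that $\Fm$ has degree one, and let $|\Fm|=r+1$ and $b=n-r$. By Proposition~\ref{prop:one}, $A$ is a strict Cayley sum and the curves $C$ lie in the fibre through $1$. Proposition~\ref{prop:trick} gives $b\geq r$ and $b-r+1\leq1$. Hence $b=r$, which is case (1).

Suppose that $\Fm$ has degree two, so that the curves $C$ are smooth conics. The vector fields of the $T$-action generate the normal bundle $\mathcal N_C$ at $1$. So $\mathcal N_C$ is a sum of line bundles of non-negative degree, of total degree $-K_X\cdot C-2=|\Fm|-2$. The conics in question through $1$ therefore form a family of dimension at most $h^0(\mathcal N_C(-1))=|\Fm|-2$. With Lemma~\ref{lem:curves}(b) we obtain
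\[
|A|-n-2\leq(|\Fm|-2)+|A|-(3n+2-|\Fm|),
\]
that is, $|\Fm|\geq n+1$. Now Proposition~\ref{prop:two} leaves two possibilities.

The first is $A\cong Q_{m,q}$. Here $q\leq m$ by Proposition~\ref{prop:trick}(a). We are in case (1) if $q=m$, and in case (2) if $q<m$.

The second is that $\Fm$ splits into two systems of degree one, with $r_1+1$ and $r_2+1$ facets. Then $r_1+r_2\geq n-1$. Since $A$ is non-defective, Propositions~\ref{prop:one} and~\ref{prop:trick}(a) give $r_1,r_2\leq n/2$. If one of them equals $n/2$, we are in case (1). Otherwise $r_1=r_2=(n-1)/2$, and $A$ is the cube by Proposition~\ref{prop:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lem:exc}, it remains to show that a smooth non-defective $A$ with $c(A)\geq3$ is one of the exceptions. By Lemma~\ref{lem:zmt} there are no cusps, so Theorem~\ref{thm:cusp} applies to $\bar A=\conv(A)\cap\Z^n$.

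In case (1) of that theorem, write $\bar A=A_0*\dots*A_m$ and $P_i=\conv(A_i)$. Take $f=(0,f_1,\dots,f_m)\in\C^A$ with general $f_1,\dots,f_m$. Since $A$ contains the vertices of all $P_i$, the $f_i$ are general members of base point free systems on $X'$. Their number of common zeros is therefore the normalized mixed volume $\mathrm{MV}(P_1,\dots,P_m)$. By Proposition~\ref{prop:trick}(c), the connected set $\Sing(f)$ maps onto these zeros. So the mixed volume is $1$.

The Aleksandrov--Fenchel inequality gives $\mathrm{MV}(P_1,\dots,P_m)^m\geq\prod_{i=1}^m\mathrm{Vol}(P_i)$ for the normalized volumes. Hence $P_1,\dots,P_m$ are unimodular simplices, and by symmetry so is $P_0$. Having the same normal fan, they are translates of each other. Thus $\bar A\cong\Delta_m\times\Delta_m$.

So $\bar A$ is one of the configurations in Theorem~\ref{thm:main}. In each of them, every point is a vertex or a neighbour of a vertex. Hence $A=\bar A$.
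\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Let $D=\Disc_A$, write $D_a=\partial D/\partial c_a$, and let $\mathcal O$ be the graded coordinate ring of $\Sigma_A$. By biduality, at a general $f\in\Sigma_A$ with singular zero $x\in T$, the vector $(D_a(f))_a$ is a non-zero multiple of $(x^a)_a$. So the $D_a$ are non-zero in $\mathcal O$. They satisfy $\prod_aD_a^{u_a}=1$ in the fraction field for every integral affine relation $u$ among the points of $A$.

Suppose that $\mathcal O$ is factorial. Fix $a_0\in A$, and let $p$ be a prime factor of $D_{a_0}$ in $\mathcal O$. It is represented by a homogeneous polynomial of degree between $1$ and $\delta-1$. By the relations above, $\ell(a)=\operatorname{ord}_p(D_a)$ is an affine function of $a$. It is non-negative on $A$ and positive at $a_0$. Since $\Sigma_A$ is a $T$-invariant cone, we have the Euler relation
\[
\sum_a\ell(a)\,c_aD_a=\gamma D ,
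\]
where $\gamma=\sum_a\ell(a)\nu_a$ for every monomial $c^\nu$ of $D$. Some monomial involves $c_{a_0}$, so $\gamma>0$.

The ring $\mathcal O$ agrees with the polynomial ring in degrees below $\delta$. So whenever $\ell(a)>0$, the polynomial $p$ divides $D_a$ in the polynomial ring. Hence $p$ divides $D$, contradicting the irreducibility of $D$. Thus $\mathcal O$ is not factorial.

By a theorem of Grothendieck \cite[Expos\'e~XI]{SGA}, a local complete intersection ring that is regular in codimension at most three is factorial. If $c(A)\geq5$, this applies to the local ring of $\Sigma_A$ at the origin. The normal graded domain $\mathcal O$ has the same class group as that local ring, so it would be factorial too. Hence $c(A)\leq4$.
\end{proof}

\end{document}
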